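\documentclass[11pt]{scrartcl}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{framed}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Short Proofs for Democratic Fair\\ Allocation between Two Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Segal-Halevi and Suksompong proved that indivisible goods can be efficiently divided between two groups with monotonic valuations so that half of each group is envy-free up to one good, and that no larger fraction can be promised. We give a shorter proof of this theorem. The protocol is ordinary discrete cut-and-choose with each decision taken by majority, and optimality follows from one bijection. We also reprove the theorem that has the longest proof in their paper: with binary valuations, round-robin with weighted approval voting gives the 1-out-of-$c$ maximin share to a fraction $1-1/2^{c-1}$ of each group. Here two lemmas about fair coins replace a payment scheme and an appendix of eleven lemmas.
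\end{abstract}

\section{Introduction}
When a bundle of goods is given to a family or a town, all of its members use the same bundle, although they may disagree about its worth. Guarantees that are routine for individuals, such as \emph{envy-freeness up to one good (EF1)} \citep{Lipton04,Budish11}, then cannot be extended to everybody at once. \citet{SS19} therefore call an allocation \emph{$h$-democratic fair} if a fraction at least $h$ of every group finds it fair, and they ask how large $h$ can be.

For two groups they answer this question exactly for EF1, and nearly exactly for a relaxation of the \emph{maximin share (MMS)} under binary valuations. The answers are simple, while parts of the proofs are not. This note is about the following question:
\begin{quote}
\emph{How much of the argument is needed to obtain these guarantees in full?}
\end{quote}

\subsection{Results and techniques}
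Both theorems below are due to \citet{SS19}, whose paper we call \emph{the original} and cite by the numbering of its full arXiv version. The first is its main theorem (Theorem~4.2 and Proposition~3.4 there).

\begin{theorem}
\label{thm:main}
(a) For two groups with monotonic valuations, an efficient protocol finds a $1/2$-democratic EF1 allocation.

(b) For every $h>1/2$ and every integer $c\geq 1$, some instance with two groups and binary valuations has no $h$-democratic EF$c$ allocation.
\end{theorem}

The second (Theorem~3.21 there) concerns the protocol \emph{Round-robin with Weighted Approval Voting (RWAV)}.

\begin{theorem}
\label{thm:rwav}
For two groups with binary valuations and every integer $c\geq 3$, RWAV is efficient and gives the 1-out-of-$c$ MMS to a fraction at least $1-1/2^{c-1}$ of each group.
\end{theorem}

We begin with binary valuations (\textbf{Section~\ref{sec:binary}}). The original derives Theorem~\ref{thm:main}(b) from a hypergeometric count by taking two successive limits. A second proof there, for any number of groups, uses the central limit theorem and an exchange argument for bundles of unequal sizes. We use the instance from that second proof, but one symmetric difference handles all allocations at once and gives an explicit error term.

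In the same section we prove Theorem~\ref{thm:rwav}. The original defines the voting weights through a recurrence, follows payments between a group and its members through four lemmas, and spends eleven more lemmas on solving the recurrence and estimating the solution. We observe that the solution is one minus a doubled binomial tail, truncated at zero. Taking this tail as a potential from the start removes both the recurrence and the payments. The remaining estimate comes down to comparing two events.

We then turn to monotonic valuations (\textbf{Section~\ref{sec:general}}). The original proof of Theorem~\ref{thm:main}(a) is already short, so the saving here is the smallest. In that proof both groups watch a growing block of goods, and every agent tests it for EF1 at every step. In ours a single group cuts, the other chooses, and each step is a plain vote between two bundles. The conclusion is also stronger: half of the cutting group has no envy at all, and logarithmically many votes suffice.

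No proof below relies on a result of the original or of any other paper.

\subsection{Related work}
The protocol of Section~\ref{sec:general} is the ``lumpy tie'' protocol that \citet[Section~3]{Bilo22} gave for two individuals. What we add is the observation that its proof never uses transitivity, so it applies to majority preferences. \citet{Oh21} independently gave a discrete cut-and-choose protocol and implemented it by binary search. \citet{KSV20} extended such protocols to groups whose membership may be chosen together with the allocation. Democratic fairness for a divisible resource was studied by \citet{SN19}.

The potential argument of Section~\ref{sec:binary} follows the method of \citet{ES73}, a connection that the original also points out. Using the failure probability under random play as a potential is a standard idea; see \citet{Spencer94}, and see \citet{AKSS05} for games in which a player needs a prescribed share of every set. \citet{MS24} used random allocations to obtain 1-out-of-$c$ MMS guarantees for all members of all groups.

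The RWAV protocol and its weights belong to the original. By Pascal's identity, our potential is equivalent to the closed form in its Lemma~A.7, and our Lemma~\ref{lem:tail} is equivalent to its Lemma~A.10. Our contribution is the direct route to the guarantee. Comparing binomial tails before and after adding a block of trials is a classical theme; see \citet{CB60} and \citet{FPP20}. We know of no later paper that shortens the proof of either theorem.

\section{Preliminaries}
\subsection{Goods and agents}
Two nonempty groups $A_1,A_2$ divide a set $G=\{g_1,\dots,g_m\}$ of $m\geq 1$ goods. An \emph{allocation} is a partition $(G_1,G_2)$ of $G$. A member $j$ of $A_i$ has a valuation $u_j$ on subsets of $G$ and obtains $u_j(G_i)$. The valuation is \emph{monotonic} if $S\subseteq T$ implies $u_j(S)\leq u_j(T)$. It is \emph{binary} if $u_j(S)=|S\cap D_j|$ for some set $D_j$, whose elements are the goods that $j$ \emph{desires}.

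Throughout, $X_n$ is the number of heads in $n\geq 0$ tosses of a fair coin.

\subsection{Fairness notions}
\begin{definition}
Let $j\in A_i$. An allocation is \emph{EF$c$ for $j$} if $u_j(G_i)\geq u_j(G_{3-i}\setminus C)$ for some $C\subseteq G_{3-i}$ with $|C|\leq c$. For $c=0$ it is called \emph{envy-free for $j$}.
\end{definition}

\begin{definition}
The \emph{1-out-of-$c$ MMS} of $j$ is the largest $v$ such that $G$ can be split into $c$ bundles, each worth at least $v$ to $j$. For a binary valuation it equals $\lfloor |D_j|/c\rfloor$.
\end{definition}

Once a fairness notion is fixed, we call an agent \emph{happy} if the allocation satisfies it for her. An allocation is \emph{$h$-democratic} if each group $A_i$ has at least $h|A_i|$ happy members.

\section{Two Groups with Binary Valuations}
\label{sec:binary}

\subsection{Negative result}
Theorem~\ref{thm:main}(b) follows by taking $l$ large in the next proposition.

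\begin{proposition}
\label{prop:negative}
For all integers $c,l\geq 1$ there is a binary instance in which every allocation is EF$c$ for a fraction at most $\frac12+\frac{c+1}{\sqrt{2l+1}}$ of one of the groups.
\end{proposition}
\begin{proof}
Take $2l$ goods, and let each group have one member for each desired set $D\subseteq G$. Given an allocation, assume by symmetry that $|G_2|\geq l$. If the member of $A_1$ who desires $D$ is happy, then
\[
|D\mathbin{\triangle} G_2| \;=\; |G_2|+|D\cap G_1|-|D\cap G_2| \;\geq\; l-c.
\]
The map $D\mapsto D\mathbin{\triangle} G_2$ permutes the subsets of $G$. So the happy fraction of $A_1$ is at most $\Pr[X_{2l}\geq l-c]\leq \frac12+(c+1)\Pr[X_{2l}=l]$. Finally,
\[
\Pr[X_{2l}=l]=\prod_{i=1}^{l}\frac{2i-1}{2i}\leq\prod_{i=1}^{l}\sqrt{\frac{2i-1}{2i+1}}=\frac{1}{\sqrt{2l+1}}.\qedhere
\]
\end{proof}

\subsection{Positive result}
\subsubsection{The RWAV protocol}
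Each member has an integer \emph{quota}, and is happy if her group ends with at least that many of her desired goods. At any moment her \emph{state} is a pair $(r,s)$. Here $r$ counts her desired goods that are still available, and $s$ is her quota minus the number of her desired goods that her group holds. Her \emph{weight} is
\[
w(r,s):=
\begin{cases}
\Pr[X_r=s-1] & r\geq 2s-1;\\
0 & r\leq 2s-2.
\end{cases}
\]
\begin{framed}
\noindent\textbf{RWAV.} The groups move alternately until no goods are left. On its turn, a group does the following:
\begin{itemize}
\item It scores each available good by the total weight of its own members who desire that good.
\item It takes a good with the highest score.
\end{itemize}
\end{framed}
Every weight is a multiple of $2^{-m}$ computed from one binomial coefficient, so the protocol runs in polynomial time. Remark~\ref{rem:same} confirms that these are exactly the weights of the original.

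\subsubsection{Analysis of RWAV}
For integers $r\geq -1$ and $s$, put
\[
f(r,s):=2\Pr[X_{r+1}<s],\qquad \varphi(r,s):=\min\{1,f(r,s)\}.
\]
We call $\varphi(r,s)$ the \emph{risk} of a member in state $(r,s)$. The function $f$ is nonincreasing in $r$ and vanishes for $s\leq 0$. For $s\geq 1$, symmetry gives $f(2s-2,s)=1$. Hence
\begin{equation}
\label{eq:cap}
\varphi(r,s)=f(r,s)\ \text{ if } r\geq 2s-2,\qquad \varphi(r,s)=1\ \text{ if } r\leq 2s-2.
\end{equation}
Let $r\geq 0$ and $p=\Pr[X_r=s-1]$. Conditioning on the last toss gives $f(r,s)=\Pr[X_r<s]+\Pr[X_r<s-1]$, and so
\begin{equation}
\label{eq:one}
f(r-1,s)=f(r,s)+p,\qquad f(r-1,s-1)=f(r,s)-p.
\end{equation}
If $r\geq 1$, then $\Pr[X_{r-1}=s-2]=\frac{2s-2}{r}\,p$. Applying \eqref{eq:one} twice, we get
\begin{equation}
\label{eq:two}
f(r-2,s-1)=f(r,s)-p+\tfrac{2s-2}{r}\,p\leq f(r,s)\qquad\text{if } r\geq\max\{1,2s-1\}.
\end{equation}

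\begin{lemma}
\label{lem:risk}
Suppose that a group follows RWAV, while the other group picks arbitrarily. Then the final number of unhappy members of the group is at most the total risk of its members when it is first due to move.
\end{lemma}
\begin{proof}
Consider a round in which the group takes $g$ and the other group then takes $g'$. If $g$ was the last good, let $g'$ be a dummy that nobody desires. We claim that the risk of a member $j$ who starts the round in state $(r,s)$ grows by at most
\begin{equation}
\label{eq:change}
w(r,s)\cdot\bigl(\mathbf{1}[g'\in D_j]-\mathbf{1}[g\in D_j]\bigr).
\end{equation}
If $r\leq 2s-2$, her weight is $0$ and her risk already has the largest possible value, $1$. Otherwise her weight is $p$, and her risk equals $f$ before the round and is at most $f$ after it. Her new state is $(r,s)$, $(r-1,s)$, $(r-1,s-1)$ or $(r-2,s-1)$, according as she desires neither good, only $g'$, only $g$, or both. The claim follows from \eqref{eq:one} and \eqref{eq:two}.

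The sum of \eqref{eq:change} over the group is the score of $g'$ minus the score of $g$, which is at most $0$. Thus no round increases the total risk. At the end everybody has $r=0$, and $\varphi(0,s)$ is $1$ for $s\geq1$ and $0$ for $s\leq 0$. So the final total risk is the number of unhappy members.
\end{proof}

\begin{example}
A member in state $(5,2)$ has risk $7/32$ and weight $5/32$. Her risk after a round is $12/32$ if only the other group takes one of her goods, $2/32$ if only her own group does, and $4/32$ if both do.
\qed
\end{example}

\subsection{1-out-of-$c$ MMS fairness}
It remains to bound the initial risk.

\begin{lemma}
\label{lem:tail}
For all integers $c\geq 3$ and $s\geq 1$, we have $\Pr[X_{cs}<s]\leq 2^{-c}$.
\end{lemma}
\begin{proof}
Equality holds for $s=1$, so it suffices to show that the left side does not increase with $s$. Let $X$ count the heads in $cs$ tosses and $Y$ the heads in $c$ further tosses. We compare the events $E=\{X<s\}$ and $E'=\{X+Y<s+1\}$. We have
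\[
E'\setminus E=\{X=s,\ Y=0\},\qquad E\setminus E'\supseteq\{X=s-1,\ Y=2\}.
\]
Since $\binom{cs}{s}=\frac{cs-s+1}{s}\binom{cs}{s-1}\leq c\binom{cs}{s-1}\leq\binom{c}{2}\binom{cs}{s-1}$, the first event is no more likely than the second. Hence $\Pr[E']\leq\Pr[E]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rwav}]
Give member $j$ the quota $s=\lfloor |D_j|/c\rfloor$. If $s=0$, her risk is $0$. Otherwise, note that at most one good is taken before her group is first due to move. Her state is then $(r,s)$ with $r+1\geq cs$, and by Lemma~\ref{lem:tail} her risk is at most $2\Pr[X_{cs}<s]\leq 2^{1-c}$. By Lemma~\ref{lem:risk}, a fraction at most $2^{1-c}$ of each group ends unhappy.
\end{proof}

\begin{remark}
If only the existence of the allocation is wanted, Lemma~\ref{lem:tail} alone suffices. Assign each good by a fair coin. Every agent is then unhappy with probability at most $2^{-c}$. So in some allocation, the unhappy fractions of the two groups add up to at most $2^{1-c}$.
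\end{remark}

\begin{remark}
\label{rem:same}
The original uses the weights $B(r,s)-B(r-1,s)$, where $B(r,s)=1$ for $s\leq 0$, $B(r,s)=0$ for $s>\max\{0,r\}$, and otherwise
\[
B(r,s)=\min\Bigl\{\tfrac12\bigl(B(r-1,s)+B(r-1,s-1)\bigr),\ B(r-2,s-1)\Bigr\}.
\]
The function $1-\varphi$ has these boundary values, and it satisfies the recurrence for $r\geq s\geq 1$. Indeed, if $r\leq 2s-2$, then it vanishes at both $(r,s)$ and $(r-2,s-1)$ by \eqref{eq:cap}. If $r\geq 2s-1$, then $\varphi=f$ at all four states, and \eqref{eq:one} and \eqref{eq:two} apply. Therefore $B=1-\varphi$, and \eqref{eq:cap} and \eqref{eq:one} give $B(r,s)-B(r-1,s)=w(r,s)$.

In particular, Lemma~\ref{lem:risk} also yields the guarantee of the original for arbitrary quotas (Lemma~3.6 there).
\end{remark}

\section{Two Groups with General Valuations}
\label{sec:general}
Say that a group \emph{favors} a bundle $S$ over a bundle $T$ if at least half of its members $j$ have $u_j(S)\geq u_j(T)$. We use only two properties of this relation. Of any two bundles, a group favors at least one over the other. By monotonicity, it favors every bundle over the empty one.

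\begin{framed}
\noindent\textbf{Cut-and-choose by majority.}
\begin{itemize}
\item Find the least $t\geq1$ such that $A_1$ favors $\{g_1,\dots,g_t\}$ over its complement. Let $L=\{g_1,\dots,g_{t-1}\}$ and $R=\{g_{t+1},\dots,g_m\}$.
\item Of $L$ and $R$, group $A_2$ takes one that it favors over the other. Group $A_1$ gets all remaining goods.
\end{itemize}
\end{framed}

The next theorem contains Theorem~\ref{thm:main}(a).

\begin{theorem}
\label{thm:cut}
With at most $m+1$ votes, this protocol finds an allocation that is envy-free for at least half of $A_1$ and EF1 for at least half of $A_2$.
\end{theorem}
\begin{proof}
The index $t$ exists because $m$ qualifies. Group $A_1$ favors $L\cup\{g_t\}$ over $R$, by the choice of $t$. It also favors $R\cup\{g_t\}$ over $L$, since either $L$ is empty or $t-1$ did not qualify. So whichever side $A_2$ takes, half of $A_1$ has no envy. By the choice that $A_2$ makes, half of $A_2$ has no envy once $g_t$ is removed from the bundle of $A_1$.
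\end{proof}

\begin{remark}
The proof needs only that $t$ qualifies and that either $t=1$ or $t-1$ does not qualify. Binary search finds such a $t$, so $\lceil\log_2 m\rceil+1$ votes are enough. Both bundles are contiguous in the given order, and the same good $g_t$ is removed for all the happy members of $A_2$. Thus the refinements in Remarks~4.4 and~4.5 of the original need no separate argument.
\end{remark}

\section{Conclusion and Future Work}
The optimal EF1 guarantee for two groups rests on the completeness of majority comparisons and on one bijection. The RWAV guarantee rests on a single binomial tail, and it coincides with the bound that a random allocation gives for the two groups together.

We have not treated the results of the original for three or more groups, and we have not improved the fraction in Theorem~\ref{thm:rwav}, for which the original gives the upper bound $1-1/2^c$. Lemma~\ref{lem:tail} shows that a random allocation reaches $1-1/2^c$ in expectation in each group. How close can one allocation come to this value in both groups simultaneously?

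\begin{thebibliography}{99}

\bibitem[Alon et~al.(2005)]{AKSS05}
N.~Alon, M.~Krivelevich, J.~Spencer, and T.~Szab\'o.
Discrepancy games.
\emph{Electronic Journal of Combinatorics}, 12:R51, 2005.

\bibitem[Bil\`o et~al.(2022)]{Bilo22}
V.~Bil\`o, I.~Caragiannis, M.~Flammini, A.~Igarashi, G.~Monaco, D.~Peters, C.~Vinci, and W.~S. Zwicker.
Almost envy-free allocations with connected bundles.
\emph{Games and Economic Behavior}, 131:197--221, 2022. arXiv:1808.09406.

\bibitem[Budish(2011)]{Budish11}
E.~Budish.
The combinatorial assignment problem: Approximate competitive equilibrium from equal incomes.
\emph{Journal of Political Economy}, 119(6):1061--1103, 2011.

\bibitem[Chaundy and Bullard(1960)]{CB60}
T.~W. Chaundy and J.~E. Bullard.
John Smith's problem.
\emph{Mathematical Gazette}, 44:253--260, 1960.

\bibitem[Erd\H{o}s and Selfridge(1973)]{ES73}
P.~Erd\H{o}s and J.~L. Selfridge.
On a combinatorial game.
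\emph{Journal of Combinatorial Theory, Series A}, 14:298--301, 1973.

\bibitem[Fokkink et~al.(2020)]{FPP20}
R.~Fokkink, S.~Papavassiliou, and C.~Pelekis.
On the monotonicity of tail probabilities.
arXiv:2011.11795, 2020.

\bibitem[Kyropoulou et~al.(2020)]{KSV20}
M.~Kyropoulou, W.~Suksompong, and A.~A. Voudouris.
Almost envy-freeness in group resource allocation.
\emph{Theoretical Computer Science}, 841:110--123, 2020. arXiv:1901.08463.

\bibitem[Lipton et~al.(2004)]{Lipton04}
R.~J. Lipton, E.~Markakis, E.~Mossel, and A.~Saberi.
On approximately fair allocations of indivisible goods.
In \emph{Proceedings of the 5th ACM Conference on Electronic Commerce}, pages 125--131, 2004.

\bibitem[Manurangsi and Suksompong(2024)]{MS24}
P.~Manurangsi and W.~Suksompong.
Ordinal maximin guarantees for group fair division.
In \emph{Proceedings of the 33rd International Joint Conference on Artificial Intelligence}, 2024. arXiv:2404.11543.

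\bibitem[Oh et~al.(2021)]{Oh21}
H.~Oh, A.~D. Procaccia, and W.~Suksompong.
Fairly allocating many goods with few queries.
\emph{SIAM Journal on Discrete Mathematics}, 35(2):788--813, 2021. arXiv:1807.11367.

\bibitem[Segal-Halevi and Nitzan(2019)]{SN19}
E.~Segal-Halevi and S.~Nitzan.
Fair cake-cutting among families.
\emph{Social Choice and Welfare}, 53:709--740, 2019.

\bibitem[Segal-Halevi and Suksompong(2019)]{SS19}
E.~Segal-Halevi and W.~Suksompong.
Democratic fair allocation of indivisible goods.
\emph{Artificial Intelligence}, 277:103167, 2019. arXiv:1709.02564.

\bibitem[Spencer(1994)]{Spencer94}
J.~Spencer.
Randomization, derandomization and antirandomization: three games.
\emph{Theoretical Computer Science}, 131:415--429, 1994.

\end{thebibliography}

\end{document}
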